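\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\RequirePackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title[Radius bounds for a star polymer]{A short proof of the radius bounds
for a self-repelling star polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounds of Mueller and Neuman on the radius of a
star polymer made of $N$ Brownian paths of length $T$, with repulsion
strength $\beta$. One argument covers dimensions one, two and three. Each
path is shifted along a vector chosen uniformly from a cube, and the mean
energy is then bounded by two elementary integrals. In dimensions two and
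three the bounds were stated with constants independent of $\beta$, and we
show that in this form they are false. They hold with uniform constants
exactly when $\beta^{1/3}T/(N\log^2(\beta T))$ stays bounded, and our proof
covers this whole range. It also gives the Daoud--Cotton radius
$\beta^{1/5}N^{1/5}T^{3/5}$ in three dimensions when $N\ge\beta^{2/3}T^2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

A polymer in a good solvent is commonly modeled by a random path which is
penalized for returning close to itself; see Madras and Slade \cite{MS} and
den Hollander \cite{dH}. A star polymer consists of $N$ such paths, the
branches, which share a starting point and also repel one another. For
branches of length $T$ and repulsion strength $\beta$, physical arguments
going back to Flory \cite{Fl} predict a radius of order
\begin{equation} \label{eq:flory}
\rho:=(\beta NT^3)^{\frac{1}{d+2}}
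\end{equation}
in dimension $d\le3$. For $d=3$ this is the formula of Daoud and Cotton
\cite{DC}. Mueller and Neuman \cite{MN} gave bounds on the radius which match
\eqref{eq:flory} up to constants for $d=1$ and up to logarithms for $d=2$,
and which enclose it for $d=3$. Our purpose is to give a short proof of these
bounds.

We use the model and notation of \cite{MN}. Let $d\in\{1,2,3\}$. Under $P_T$,
let $B=(B^{(1)},\dots,B^{(N)})$ consist of independent standard Brownian
motions in $\mathbb{R}^d$, started at $0$ and run up to time $T$. Write $E$
for the expectation, $\mathbf{B}_r(x)$ for the open ball with center $x$ and
radius $r$, and $\omega_d$ for the volume of $\mathbf{B}_1(0)$. The occupation
measure and the energy are
\begin{equation*}
L_T(x):=\sum_{k=1}^N\int_0^T\mathbf{1}_{\mathbf{B}_1(x)}(B^{(k)}_t)\,dt,
\qquad
H(B):=\int_{\mathbb{R}^d}L_T(x)^2dx.
\end{equation*}
The polymer measure and the partition function are
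\begin{equation*}
Q_T(A):=\frac{1}{Z_T}E\big[\mathbf{1}_Ae^{-\beta H(B)}\big],
\qquad
Z_T:=E\big[e^{-\beta H(B)}\big].
\end{equation*}
The radius $R_T$ is the median of the $N$ numbers $\sup_{t\le T}|B^{(k)}_t|$.
We only use that at least $N/2$ of these numbers are at most $R_T$, and that
at least $N/2$ are at least $R_T$. The letter $C$ denotes an absolute
constant whose value may vary.

The following is \cite[Theorem 1.1]{MN}, with one necessary correction,
namely condition \eqref{eq:range}.

\begin{theorem} \label{thm-radius}
Fix $K\ge1$. There are positive absolute constants $c_1,C_1$, and positive
constants $c_2,C_2,c_3,C_3$ depending only on $K$, such that the following
holds. Let $\beta\ge1$ and $N\in\mathbb{N}$, and write $\ell=\log(\beta T)$.
If $d=2,3$, assume that
\begin{equation} \label{eq:range}
\beta^{\frac13}T\le KN\ell^2.
\end{equation}
\begin{itemize}
\item[\textbf{(i)}] If $d=1$ and $T\ge c_1^{-1}$, then
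\begin{equation*}
Q_T\Big(c_1\beta^{\frac13}N^{\frac13}T\le R_T\le
C_1\beta^{\frac13}N^{\frac13}T\Big)
\ge1-\exp\big(-\beta^{\frac23}N^{\frac53}T\big).
\end{equation*}
\item[\textbf{(ii)}] If $d=2$ and $c_2^{-4/3}\le T\le N$, then
\begin{multline*}
Q_T\Big(c_2\beta^{\frac14}N^{\frac14}T^{\frac34}\ell^{-\frac12}\le R_T\le
C_2\beta^{\frac14}N^{\frac14}T^{\frac34}\ell^{\frac12}\Big)\\
\ge1-\exp\big(-\beta^{\frac12}N^{\frac32}T^{\frac12}\ell\big).
\end{multline*}
\item[\textbf{(iii)}] If $d=3$ and $c_3^{-2}\le T\le N$, then
\begin{multline*}
Q_T\Big(c_3\beta^{\frac16}N^{\frac16}T^{\frac12}\ell^{-\frac13}\le R_T\le
C_3\beta^{\frac14}N^{\frac14}T^{\frac34}\ell^{\frac12}\Big)\\
\ge1-\exp\big(-\beta^{\frac12}N^{\frac32}T^{\frac12}\ell\big).
\end{multline*}
\end{itemize}
\end{theorem}

Condition \eqref{eq:range} only affects uniformity as $\beta\to\infty$. If
$1\le\beta\le K^3$, it holds for all $3\le T\le N$. In \cite{MN}, parts (ii)
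and (iii) are asserted without this condition, for all $\beta\ge1$ and with
constants independent of $\beta$. We do not prove that assertion, because it
is false. The next theorem shows that Theorem \ref{thm-radius} covers every
range of parameters on which the stated bounds hold with uniform constants.

\begin{theorem} \label{thm-necessary}
Let $d\in\{2,3\}$, $\beta\ge1$ and $3\le T\le N$. Then
\begin{equation} \label{eq:stretched}
Q_T\big(R_T\ge\beta^{\frac13}T\big)
\ge\exp\big(-C\beta^{\frac13}N^2\log(\beta N)\big).
\end{equation}
Consequently, if $D,\delta>0$ and
\begin{equation} \label{eq:claimed}
Q_T\big(R_T\le D\beta^{\frac14}N^{\frac14}T^{\frac34}\ell^{\frac12}\big)
\ge1-\exp\big(-\delta\beta^{\frac12}N^{\frac32}T^{\frac12}\ell\big),
\end{equation}
then \eqref{eq:range} holds with a constant $K$ depending only on $D$ and
$\delta$.
\end{theorem}

In particular, for any fixed $N,T,D,\delta$, the bound \eqref{eq:claimed}
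fails for all large $\beta$.

We obtain Theorem \ref{thm-radius} by substituting into the following
estimate, which holds with no relation between $\beta$, $N$ and $T$.

\begin{theorem} \label{thm-general}
There are absolute constants $c_0\in(0,1/16]$ and $C_0>0$ with the following
property. Let $d\in\{1,2,3\}$, $\beta,T\ge1$ and $N\in\mathbb{N}$. If
\begin{equation} \label{eq:r-a}
r\ge\max\{\rho,\beta^{\frac13}T\}
\qquad\text{and}\qquad
1\le a\le c_0\big(\beta NT^3/r^2\big)^{\frac1d},
\end{equation}
then
\begin{equation*}
Q_T(a\le R_T\le C_0r)\ge1-\exp(-Nr^2/T).
\end{equation*}
\end{theorem}

When $N\ge(\beta^{1/3}T)^{d-1}$ and $\rho\ge1/c_0$, we may take $r=\rho$ and
$a=c_0\rho$. This confirms \eqref{eq:flory} up to constants, with no
logarithms, for $N\ge\beta^{1/3}T$ in $d=2$ and for $N\ge\beta^{2/3}T^2$ in
$d=3$.

The outline of our proof is taken from \cite{MN}, although we use none of the
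results of that paper. Two easy tail estimates reduce the problem to a lower
bound on $Z_T$, which is obtained by adding independent random power-law
drifts and applying Jensen's inequality. The scheme has its roots in
Bolthausen \cite{Bo}. It was applied to single paths by Chen, Kuzgun, Mueller
and Xia \cite{CKMX}, where the scale $\beta^{1/3}T$ already appears, and by
Li and Mueller \cite{LM}.

We know of no treatment of the star polymer bounds other than \cite{MN}.
Most of the work there lies in bounding the mean energy of the drifted paths.
The drift directions are uniform on a sphere, and the resulting Gaussian
integrals take four sections and seven lemmas. Our change is to choose the
drift vectors from a solid cube which avoids the origin. The shift then has a
bounded density, so the interaction of two branches can be estimated without
using the law of the Brownian motions. All branches also advance in the first
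coordinate, so one exponential moment controls the interaction of a branch
with itself. These two estimates make up Section \ref{sec-energy}.

Theorems \ref{thm-radius} and \ref{thm-general} are proved in Sections
\ref{sec-strategy}--\ref{sec-energy}. Theorem \ref{thm-necessary} is not
needed for them, and is proved in the appendix.

\section{Strategy}
\label{sec-strategy}

A small radius forces a large energy, and a large radius is unlikely under
$P_T$. We first quantify these two facts.

Let $a\ge1$. On $\{R_T\le a\}$, at least $N/2$ branches stay within distance
$a$ of the origin, so $\int_{\mathbf{B}_{2a}(0)}L_T(x)\,dx\ge\omega_dNT/2$.
By the Cauchy--Schwarz inequality, and since $\omega_d\ge2^{d-1}$ for
$d\le3$,
\begin{equation*}
H(B)\ge\frac{(\omega_dNT/2)^2}{\omega_d(2a)^d}\ge\frac{N^2T^2}{8a^d}.
\end{equation*}
Therefore
\begin{equation} \label{eq:small}
Q_T(R_T\le a)\le\frac1{Z_T}\exp\Big(-\frac{\beta N^2T^2}{8a^d}\Big).
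\end{equation}

Let $b>0$. The reflection principle, applied to each coordinate, gives
$p:=P_T(\sup_{t\le T}|B^{(1)}_t|\ge b)\le6e^{-b^2/(6T)}$. On $\{R_T\ge b\}$,
some set of at least $N/2$ branches reaches distance $b$. A union bound over
these sets gives $P_T(R_T\ge b)\le2^Np^{N/2}$. Since $H\ge0$ and
$2\sqrt6\le e^2$,
\begin{equation} \label{eq:large}
Q_T(R_T\ge b)\le\frac1{Z_T}\exp\Big(2N-\frac{Nb^2}{12T}\Big).
\end{equation}

It remains to bound $Z_T$ from below.

\begin{theorem} \label{thm-z}
For $d\in\{1,2,3\}$, $\beta>0$, $N\in\mathbb{N}$ and $r\ge T>0$,
\begin{equation} \label{eq:z}
-\log Z_T\le C\left(\frac{Nr^2}{T}+\frac{\beta N^2T^2}{r^d}
+\frac{\beta NT^2}{r}\right).
\end{equation}
\end{theorem}

The first term is the cost of stretching the branches to length $r$, and the
second is the repulsion between different branches. Together they form
Flory's free energy, and they balance at $r=\rho$. The third term is the
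repulsion within branches. It balances the first at $r=\beta^{1/3}T$.

\section{Proofs of Theorems \ref{thm-radius}, \ref{thm-general} and
\ref{thm-z}}
\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{thm-z}]
Let $g=(g_1,\dots,g_N)$ be deterministic absolutely continuous paths starting
at $0$, with $\|g\|^2:=\sum_k\int_0^T|g_k'(t)|^2dt<\infty$. By the
Cameron--Martin formula,
\begin{equation*}
Z_T=E\exp\Big(-\beta H(B+g)-\sum_{k=1}^N\int_0^Tg_k'(t)\cdot dB^{(k)}_t
-\frac12\|g\|^2\Big).
\end{equation*}
The stochastic integrals have mean zero, so Jensen's inequality gives
\begin{equation} \label{eq:jensen}
-\log Z_T\le\frac12\|g\|^2+\beta EH(B+g).
\end{equation}

Let $\xi_1,\dots,\xi_N$ be uniform on the cube $[2,3]^d$, independent of each
other and of $B$. Write $\mathbb{E}$ for the expectation over both $B$ and
the $\xi_k$. We choose
\begin{equation} \label{eq:drift}
g_k(t)=h(t)\xi_k,\qquad h(t)=r\,(t/T)^{3/5}.
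\end{equation}
The same exponent $3/5$ serves in all three dimensions. We have
$|\xi_k|^2\le27$ and $\int_0^Th'(t)^2dt=9r^2/(5T)$, so $\|g\|^2\le CNr^2/T$.
Averaging \eqref{eq:jensen} over the $\xi_k$, we obtain \eqref{eq:z} from
Proposition \ref{prop-energy} below, which is proved in Section
\ref{sec-energy}.
\end{proof}

\begin{prop} \label{prop-energy}
If $r\ge T$ and $g$ is given by \eqref{eq:drift}, then
\begin{equation*}
\mathbb{E}H(B+g)\le C\left(\frac{N^2T^2}{r^d}+\frac{NT^2}{r}\right).
\end{equation*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Let $F=Nr^2/T$. Since $r\ge T\ge1$, we have $F\ge N\ge1$. By \eqref{eq:r-a},
each of the three terms in \eqref{eq:z} is at most $F$. Hence
$Z_T\ge e^{-MF}$ for an absolute constant $M>0$. Set $c_0=1/(8M+16)$ and
$C_0=(12M+48)^{1/2}$. Then $a^d\le c_0\beta NT^3/r^2$, and \eqref{eq:small}
and \eqref{eq:large} give
\begin{align*}
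Q_T(R_T\le a)&\le\exp\big(MF-F/(8c_0)\big)=e^{-2F},\\
Q_T(R_T\ge C_0r)&\le\exp\big(MF+2F-C_0^2F/12\big)=e^{-2F}.
\end{align*}
Finally, $2e^{-2F}\le e^{-F}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-radius}]
For $d=1$, take $c_1=c_0$ and $C_1=C_0$, and apply Theorem \ref{thm-general}
with $r=\rho=(\beta N)^{1/3}T$ and $a=c_0\rho\ge c_0T\ge1$.

For $d=2,3$, take $c_d=c_0K^{-1/4}$ and $C_d=C_0K^{1/4}$. The hypothesis on
$T$ reads $c_d^{-2d/3}\le T\le N$. In particular $T\ge16$ and $\ell\ge1$. Let
\begin{equation*}
r=(K\beta NT^3\ell^2)^{\frac14},\qquad
a=c_d\big((\beta NT^3)^{\frac12}/\ell\big)^{\frac1d}.
\end{equation*}
Then $[a,C_0r]$ is the interval in (ii) or (iii), and
$Nr^2/T\ge\beta^{1/2}N^{3/2}T^{1/2}\ell$. So it suffices to check
\eqref{eq:r-a}. Clearly $r\ge\rho$, and $r\ge\beta^{1/3}T$ is equivalent to
\eqref{eq:range}. The upper bound on $a$ holds because
$K^{-1/4}\le K^{-1/(2d)}$. Lastly, $\ell\le(\beta T)^{1/2}\le(\beta N)^{1/2}$,
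so $a\ge c_dT^{3/(2d)}\ge1$.
\end{proof}

\section{Proof of Proposition \ref{prop-energy}}
\label{sec-energy}

Let $V(x)$ be the volume of $\mathbf{B}_1(0)\cap\mathbf{B}_1(x)$. Then $V$ is
even, $0\le V\le\omega_d$, $\int V=\omega_d^2$, and $V(x)=0$ for $|x|\ge2$.
Write $X=B+g$. Expanding the square in the definition of $H$ gives
\begin{equation} \label{eq:pairs}
H(X)=\sum_{j,k=1}^N\int_0^T\!\!\int_0^TV\big(X^{(k)}_t-X^{(j)}_s\big)\,ds\,dt.
\end{equation}
By symmetry, we may restrict to $s<t$ at the cost of a factor $2$.

\subsection{Cross-intersection occupation measure}
Let $j\ne k$. Given $B$ and $\xi_j$, the vector $X^{(k)}_t-X^{(j)}_s$ is
uniform on a cube of side $h(t)$, so its density is at most $h(t)^{-d}$.
Since $3d/5<2$,
\begin{equation} \label{eq:cross}
\begin{split}
\int_0^T\!\!\int_0^t\mathbb{E}V\big(X^{(k)}_t-X^{(j)}_s\big)\,ds\,dt
&\le\omega_d^2\int_0^T\frac{t\,dt}{h(t)^d}\\
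&=\frac{\omega_d^2}{2-3d/5}\cdot\frac{T^2}{r^d}.
\end{split}
\end{equation}

\subsection{Self-intersection occupation measure}
Let $j=k$ and $u=t-s>0$. We have $h'\ge r/(2T)$ on $(0,T]$, and the first
coordinate of $\xi_k$ is at least $2$. So the first coordinate of
$X^{(k)}_t-X^{(k)}_s$ is at least $ru/T$ plus a centered normal variable of
variance $u$. Since $V(x)\le\omega_de^{2-x_1}$ and $r\ge T$,
\begin{equation} \label{eq:self}
\begin{split}
\int_0^T\!\!\int_0^t\mathbb{E}V\big(X^{(k)}_t-X^{(k)}_s\big)\,ds\,dt
&\le\omega_dT\int_0^\infty e^{2+u/2-ru/T}du\\
&\le2e^2\omega_d\frac{T^2}{r}.
\end{split}
\end{equation}

The sum \eqref{eq:pairs} has fewer than $N^2$ terms of type \eqref{eq:cross}
and $N$ terms of type \eqref{eq:self}. This proves Proposition
\ref{prop-energy}, and completes the proofs of Theorems \ref{thm-radius} and
\ref{thm-general}. \qed

\begin{remark}
The term \eqref{eq:self} is the source of condition \eqref{eq:range}. In the
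proof of \cite[Lemma 6.2]{MN}, the set of $(s,t)$ with
$0\le t^{3/4}-s^{3/4}<C(\beta N)^{-1/4}$ is taken to lie in
$\{s\le C(\beta N)^{-1/3}\}$. That set in fact contains the whole diagonal of
$[0,T]^2$, so its contribution is underestimated.
\end{remark}

\appendix

\section{Proof of Theorem \ref{thm-necessary}}
\label{sec-appendix}

Here $d\in\{2,3\}$, $\beta\ge1$ and $3\le T\le N$. We show that
\eqref{eq:jensen} is close to an equality for a star of straight lines
traversed at a suitable speed $v$. It follows that $Q_T$ cannot give too
little mass to stretched configurations.

The intersection of two unit balls consists of two caps. Hence
$V(x)=\phi(|x|)$, where
\begin{equation*}
\phi(y)=\int_y^\infty\psi(z)\,dz,\qquad
\psi(z)=\omega_{d-1}\big(1-z^2/4\big)_+^{(d-1)/2}.
\end{equation*}
The function $\phi$ is nonincreasing and convex on $[0,\infty)$. Put
\begin{equation*}
m:=\int_0^\infty\phi(y)\,dy=\int_0^\infty y\psi(y)\,dy,
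\qquad v:=(2m\beta)^{\frac13}.
\end{equation*}
We have $m=8/3$ for $d=2$ and $m=\pi$ for $d=3$, so $v\ge\beta^{1/3}\ge1$.

\begin{lemma} \label{lem-z-upper}
We have $\log Z_T\le-\frac32Nv^2T+CNvT\log(1+v)$.
\end{lemma}

\begin{proof}
Dropping the terms $j\ne k$ in \eqref{eq:pairs} gives
$Z_T\le(Ee^{-\beta H_1})^N$, where
$H_1=2\int_0^T\!\int_0^tV(Y_t-Y_s)\,ds\,dt$ and $Y=B^{(1)}$. We bound $H_1$
from below by a constant minus a quadratic form in $Y$.

For $y>0$, the convexity of $\phi$ and the inequality
$|x|-y\le(|x|^2-y^2)/(2y)$ give
\begin{equation*}
V(x)\ge\phi(y)-\psi(y)(|x|-y)
\ge\phi(y)+\frac{y\psi(y)}2-\frac{\psi(y)}{2y}|x|^2.
\end{equation*}
Let $w=v+1$, and take $x=Y_t-Y_s$ and $y=w(t-s)$. We get
$\beta H_1\ge I-q(Y)$, where
\begin{align*}
I&:=2\beta\int_0^T(T-u)\Big(\phi(wu)+\frac{wu\,\psi(wu)}2\Big)du,\\
q(f)&:=\beta\int_0^T\frac{\psi(wu)}{wu}\int_0^{T-u}|f_{s+u}-f_s|^2\,ds\,du.
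\end{align*}
The integrand of $I$ vanishes for $u\ge2/w$, and $2/w\le T$. Therefore
\begin{equation} \label{eq:I}
I\ge\frac{3m\beta}{w}\Big(T-\frac2w\Big)
=\frac{3v^3}{2w}\Big(T-\frac2w\Big)\ge\frac32v^2T-5vT.
\end{equation}

Now regard $q$ as a nonnegative quadratic form on the Cameron--Martin space,
with norm $\|f\|^2=\int_0^T|f'|^2$. By the Cauchy--Schwarz inequality, the
inner integral in $q(f)$ is at most $u^2\|f\|^2$. So
\begin{equation*}
q(f)\le\frac{m\beta}{w^3}\|f\|^2\le\frac{v}{2w}\|f\|^2.
\end{equation*}
The trace of $q$ is
\begin{equation*}
Eq(Y)\le\frac{d\beta T}{w}\int_0^\infty\psi(wu)\,du
=\frac{d\,\omega_d\beta T}{w^2}\le CvT.
\end{equation*}
Expanding $Y$ in an orthonormal eigenbasis of $q$, we find that
$q(Y)=\sum_i\lambda_i\eta_i^2$, where the $\eta_i$ are independent standard
normal variables, $0\le2\lambda_i\le v/w$, and $\sum_i\lambda_i\le CvT$. For
$0\le z\le v/w$, convexity gives $-\log(1-z)\le z(w/v)\log w\le2z\log w$.
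Hence
\begin{equation*}
\log Ee^{q(Y)}=-\frac12\sum_i\log(1-2\lambda_i)\le CvT\log w.
\end{equation*}
Together with \eqref{eq:I}, this proves the lemma.
\end{proof}

For the rest of the appendix, let $g_k(t)=vt\theta_k$, where $\theta_k$ is
the unit vector with polar angle $\pi k/(2N)$ in the plane of the first two
coordinates.

\begin{lemma} \label{lem-lines}
We have $\beta EH(B+g)\le Nv^2T+CNv(T+N\log N)$.
\end{lemma}

\begin{proof}
Let $W_u$ be a centered normal variable of variance $u$. For $\mu>0$, the
Green function of Brownian motion with drift $\mu$ is
\begin{equation} \label{eq:green}
\int_0^\infty\frac{e^{-(y-\mu u)^2/(2u)}}{\sqrt{2\pi u}}\,du
=\frac{e^{\mu(y-|y|)}}{\mu}\le\frac1\mu,\qquad y\in\mathbb{R}.
\end{equation}
Let $J_{jk}$ be the expectation of the $(j,k)$ term of \eqref{eq:pairs} for
$X=B+g$. Projecting onto $\theta_k$, and using \eqref{eq:green} and the
monotonicity of $\phi$, we get
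\begin{equation*}
J_{kk}\le2T\int_0^\infty E\phi(|W_u+vu|)\,du
\le\frac{2T}{v}\Big(m+\frac{\omega_d}{2v}\Big).
\end{equation*}
So $\beta J_{kk}\le v^2T+CvT$.

For $j\ne k$, let $2\alpha=\pi|j-k|/(2N)$ be the angle between $\theta_j$ and
$\theta_k$, and set $u=t+s$ and $z=t-s$. The components of
$X^{(k)}_t-X^{(j)}_s$ in the orthogonal directions $\theta_k-\theta_j$ and
$\theta_k+\theta_j$ are independent normal variables of variance $u$. Their
means are $vu\sin\alpha$ and $vz\cos\alpha$. By \eqref{eq:green} and by
Fubini's theorem, respectively,
\begin{align*}
\int_0^\infty P(|W_u+vu\sin\alpha|\le2)\,du&\le\frac{4}{v\sin\alpha},\\
\int_{\mathbb{R}}P(|W_u+vz\cos\alpha|\le2)\,dz&=\frac{4}{v\cos\alpha}.
\end{align*}
Since $ds\,dt=\frac12du\,dz$, integrating first in $z$ and then in $u$ gives
\begin{equation*}
J_{jk}\le\frac{16\,\omega_d}{v^2\sin2\alpha}
\le\frac{16\,\omega_dN}{v^2|j-k|}.
\end{equation*}
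Thus $\beta\sum_{j\ne k}J_{jk}\le CvN^2\log N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-necessary}]
Let $\tilde P$ be the law of $B+g$, which is equivalent to $Q_T$, and let
$\tilde E$ be the corresponding expectation. By the Cameron--Martin formula,
the relative entropy of $\tilde P$ with respect to $Q_T$ is
\begin{equation*}
S:=\tilde E\log\frac{d\tilde P}{dQ_T}
=\frac12Nv^2T+\beta EH(B+g)+\log Z_T.
\end{equation*}
When we insert Lemmas \ref{lem-z-upper} and \ref{lem-lines}, the multiples of
$Nv^2T$ cancel. Since $3\le T\le N$, we obtain
$S\le C\beta^{1/3}N^2\log(\beta N)$.

Let $A=\{R_T\ge vT\}$. The configuration $B+g$ lies in $A$ whenever
$B^{(k)}_T\cdot\theta_k\ge0$ for more than $N/2$ indices $k$. These $N$
events are independent and have probability $1/2$, so $\tilde P(A)\ge1/4$.
We now use the standard entropy inequality (see \cite[Appendix 1]{KL}), whose
proof takes one line. With $G=-\mathbf{1}_A\log Q_T(A)$, Jensen's inequality
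gives
\begin{equation*}
\tilde EG-S=\tilde E\log\Big(e^G\frac{dQ_T}{d\tilde P}\Big)
\le\log\int e^G\,dQ_T\le\log2.
\end{equation*}
Hence $-\log Q_T(A)\le4(S+\log2)$. As $v\ge\beta^{1/3}$, this proves
\eqref{eq:stretched}.

Now assume \eqref{eq:claimed}, and let $\Lambda=\beta^{1/3}T/(N\ell^2)$. We
must bound $\Lambda$ in terms of $D$ and $\delta$, so we may suppose that
$\Lambda>\max\{1,D^4\}$. Note that
\begin{equation*}
\beta^{\frac13}T
=\Lambda^{\frac14}\beta^{\frac14}N^{\frac14}T^{\frac34}\ell^{\frac12},
\qquad
\beta^{\frac12}N^{\frac32}T^{\frac12}\ell
=\Lambda^{\frac12}\beta^{\frac13}N^2\ell^2.
\end{equation*}
By the first identity, the events in \eqref{eq:stretched} and
\eqref{eq:claimed} are disjoint. By the second, it follows that
$\delta\Lambda^{1/2}\ell^2\le C\log(\beta N)$. Since $\Lambda>1$ and
$\ell\ge1$, we have $N\le\beta T$, and so $\log(\beta N)\le2\ell\le2\ell^2$.
Therefore $\Lambda\le(2C/\delta)^2$.
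\end{proof}

\end{document}
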